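\documentclass[a4paper,10pt,oneside,notitlepage]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\per}{\mathrm{per}}
\newcommand{\aff}{\mathrm{aff}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}

\title[On the Scaling Law for the Tartar Square]{On the Scaling Law for the Singularly Perturbed Tartar Square: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
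We give a short, elementary proof of the scaling law of R\"uland and Tribuzio for the singularly perturbed Tartar square, in the sharp form due to Machill: the minimal energy is bounded above and below by functions of the type $\exp(-C|\log\epsilon|^{1/2})$. The earlier proofs of the lower bound iterate a localization in Fourier space. Ours needs neither the Fourier transform nor an iteration. It consists of commuting two finite differences and absorbing one term. The upper bound follows from a recursive inequality for the minimal energy, for which only a simple laminate has to be written down.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the cost of microstructure for the Tartar square, the standard example of a set of wells which supports fine mixtures although no two of its elements are compatible \cite{T93,M99}. R\"uland and Tribuzio \cite{RT22} showed that, if interfaces are penalized with a small weight $\epsilon$, the minimal energy decays more slowly than any power of $\epsilon$, and they determined the rate almost exactly. Our aim is to derive their theorem from little more than the fundamental theorem of calculus.

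\subsection{The wells and the stress-free problem}
The Tartar square is the set $\K=\{A_1,A_2,A_3,A_4\}$, where
\[
A_1=\diag(-1,-3),\quad A_2=\diag(-3,1),\quad A_3=\diag(1,3),\quad A_4=\diag(3,-1).
\]
Exact solutions of $\nabla u\in\K$ are affine. The reason is that the wells are diagonal and satisfy
\begin{equation}\label{eq:gap}
2\le |A_{ii}-B_{ii}|\le 6\qquad\text{for all distinct }A,B\in\K\text{ and }i=1,2.
\end{equation}
Approximate solutions, by contrast, may oscillate. Here the reason is that the matrices
\[
P_1=\diag(-1,-1),\quad P_2=\diag(-1,1),\quad P_3=\diag(1,1),\quad P_4=\diag(1,-1)
\]
satisfy, with indices taken modulo $4$,
\begin{equation}\label{eq:cycle}
P_j=\tfrac12A_j+\tfrac12P_{j+1},\qquad\text{where $A_j$ and $P_{j+1}$ differ in exactly one entry.}
\end{equation}
The relevant boundary data form the quasiconvex hull of $\K$. As in the earlier work, we use its classical description (see \cite{M99} and \cite[Section 1.1]{RT22}) as a square with four segments attached:
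\begin{equation}\label{eq:hull}
\K^{qc}=\conv\{P_1,P_2,P_3,P_4\}\cup\bigcup_{j=1}^4[A_j,P_j].
\end{equation}

\subsection{The singularly perturbed energy and its scaling}
Let $Q=(0,1)^2$ and $\T^2=\R^2/\Z^2$. A \emph{phase indicator} is a map $\chi\in BV(Q;\K)$, which we extend periodically to $\R^2$. We write $\chi_{11},\chi_{22}$ for its diagonal entries and $\chi_j$ for the characteristic function of $\{\chi=A_j\}$. Given $F\in\R^{2\times2}$, there are two classes of deformations,
\begin{align*}
\mathcal A^{\aff}_F&:=\big\{u\in W^{1,1}_{loc}(\R^2;\R^2):\ u(x)=Fx\text{ for }x\notin \overline Q\big\},\\
\mathcal A^{\per}_F&:=\Big\{u\in W^{1,1}_{loc}(\R^2;\R^2):\ \nabla u\text{ is $\Z^2$-periodic},\ \int_Q\nabla u\,dx=F\Big\}.
\end{align*}
Boundary data $Fx+b$ reduce to the first class by subtracting $b$. The elastic and surface energies are
\[
E_{el}(u,\chi):=\int_Q|\nabla u-\chi|^2dx,\qquad
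E^{\aff}_{surf}(\chi):=\sum_{j=1}^4\|\nabla\chi_j\|_{TV(Q)},\qquad
E^{\per}_{surf}(\chi):=\sum_{j=1}^4\|\nabla\chi_j\|_{TV(\T^2)}.
\]
For $\square\in\{\aff,\per\}$ and $\epsilon>0$ we set
\[
E^\square_\epsilon(u,\chi):=E_{el}(u,\chi)+\epsilon E^\square_{surf}(\chi),\qquad
E^\square_\epsilon(F):=\inf\big\{E^\square_\epsilon(u,\chi):\ u\in\mathcal A^\square_F,\ \chi\in BV(Q;\K)\big\}.
\]

\begin{thm}\label{thm:main}
Let $F\in\K^{qc}\setminus\K$ and $\square\in\{\aff,\per\}$. There are constants $C_1,C_2>0$, depending at most on $F$, such that for all sufficiently small $\epsilon>0$
\[
C_1\exp\big(-5\,|\log\epsilon|^{\frac12}\big)\le E^\square_\epsilon(F)\le C_2\exp\big(-\sqrt{\log2}\;|\log\epsilon|^{\frac12}\big).
\]
\end{thm}

This contains \cite[Theorem 1]{RT22}, whose lower bound has the power $|\log\epsilon|^{\frac12+\nu}$, $\nu\in(0,1)$, in place of $|\log\epsilon|^{\frac12}$.

The idea of the lower bound is the following. Let $\omega(h)$ be the probability that the phase changes under a horizontal or vertical shift of length $h$. The surface energy controls $\omega(h)$ for $h\le\epsilon$. Integrating $\nabla u$ around a rectangle with sides $t\le h$ bounds $\omega(h)$ by a \emph{fixed} multiple of the values of $\omega$ below the scale $t$, plus a multiple of $(h/t)^2E_{el}$. For the quantity $\sup_h h^{-s}\omega(h)$, the first term can be absorbed as soon as $h/t=e^{C/s}$. This yields an energy of at least $e^{-C/s}\epsilon^{s}$, and $s\sim|\log\epsilon|^{-1/2}$ gives the result.

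\subsection{Relation to the literature}
Scaling laws for martensitic microstructure go back to Kohn and M\"uller \cite{KM94}. For the Tartar square, upper bounds of the above form are due to Winter \cite{W97} and Chipot \cite{C99}, and the first lower bound to R\"uland and Tribuzio \cite{RT22}. The latter use the energy to localize $\chi_{11}$ and $\chi_{22}$ to truncated cones in Fourier space. They write each entry as a polynomial of the other and shrink the cones by induction, with the help of $L^p$ multiplier theorems and interpolation.

The closest later work is by Machill \cite{Ma26}, who removed the loss $\nu$. He keeps the Fourier localization, the polynomial relation and the iteration, but works with stripes and de la Vall\'ee Poussin kernels. His constant in the exponent of the lower bound is $7.0339$. Thus the power $\frac12$ in Theorem \ref{thm:main} is not new. Our contribution is the proof, which dispenses with all the tools just listed. As by-products, it improves this constant and covers $L^p$ energies for all $p\ge1$ (Remark \ref{rmk:p}).

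Several ideas are borrowed. The plan of quantifying the stress-free rigidity argument, passing information from one coordinate direction to the other at the price of a change of scale, is that of \cite{RT22}. Lemma \ref{lem:rect} below is a real-space counterpart of the cone reduction in that paper and of the stripe reduction in \cite{Ma26}. Integration across thin rectangles is familiar from lower bounds for laminates of first and second order, see \cite{L01,CC15,HMR26}. Absorbing a weighted supremum is a common device in regularity theory. In the upper bound, the microstructure is the classical one. We only shorten the bookkeeping, by quantifying the usual argument for the rank-one convexity of a relaxed energy. The constructions in \cite{W97,Ma26} give better constants than $\sqrt{\log 2}$.

\subsection{Outline of the article}
Section \ref{sec:upper} contains the upper bound. In Section \ref{sec:rigid} we recall why exact solutions are rigid and turn this into an inequality for $\omega$. In Section \ref{sec:lower} we deduce the lower bound and complete the proof of Theorem \ref{thm:main}. The letter $C$ denotes universal constants which may change from line to line.

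\section{An Upper Bound by Recursion}\label{sec:upper}

In this section we work with affine boundary conditions. Clearly $E^{\aff}_\epsilon(F)$ is nondecreasing in $\epsilon$. Testing with $u(x)=Fx$ and a constant phase indicator shows that
\begin{equation}\label{eq:trivial}
E^{\aff}_\epsilon(A_j)=0\qquad\text{and}\qquad E^{\aff}_\epsilon(F)\le C\quad\text{for all }F\in\K^{qc},\ \epsilon>0.
\end{equation}

\subsection{The cost of one lamination}

\begin{lem}\label{lem:lam}
Let $A,B\in\K^{qc}$ differ in exactly one entry, and let $F=\theta A+(1-\theta)B$ with $\theta\in[0,1]$. Then, for every integer $N\ge1$ and $0<\epsilon\le N^{-2}$,
\[
E^{\aff}_\epsilon(F)\le\theta E^{\aff}_{N\epsilon}(A)+(1-\theta)E^{\aff}_{N\epsilon}(B)+\frac CN .
\]
\end{lem}

\begin{proof}
\emph{Step 1: A simple laminate.}
Write $A-B=\kappa\,e_i\otimes e_i$. Let $\psi:\R\to[-1,0]$ be the piecewise affine interpolation of the values $\psi(k)=\lfloor k\theta\rfloor-k\theta$, $k\in\Z$. Its slope is $1-\theta$ on $\lfloor N\theta\rfloor$ of the $N$ unit intervals in $[0,N]$, and $-\theta$ on the others. The map
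\[
v(x):=Fx+\kappa\,\psi(Nx_i)\min\big\{\tfrac1N,\dist(x,\R^2\setminus Q)\big\}\,e_i
\]
belongs to $\mathcal A^{\aff}_F$ and satisfies $|\nabla v|\le C$. Divide $Q$ into $N^2$ open square cells of side $1/N$, and call a cell \emph{inner} if it does not touch $\p Q$. On each inner cell $\nabla v$ is constant. It equals $A$ on at most $\theta N^2$ of them, and $B$ on the rest, of which there are at most $(1-\theta)N^2+N$.

\emph{Step 2: Filling the cells.}
For $G\in\{A,B\}$ take any $u^G\in\mathcal A^{\aff}_G$ and any phase indicator $\chi^G$. On an inner cell $z+\frac1NQ$ with $\nabla v=G$, put
\[
u(x):=v(z)+\tfrac1Nu^G\big(N(x-z)\big),\qquad\chi(x):=\chi^G\big(N(x-z)\big).
\]
Elsewhere put $u:=v$, and on the remaining cells put $\chi:=A_1$. Since $u=v$ on the boundary of every cell, $u\in\mathcal A^{\aff}_F$.

By scaling, an inner cell carries the energy $N^{-2}E^{\aff}_{N\epsilon}(u^G,\chi^G)$. The other cells have total area at most $4/N$ and contribute at most $C/N$. The grid lines in $Q$ have total length less than $2N$, so the jumps of the $\chi_j$ across them cost at most $4N\epsilon\le4/N$. We add these contributions and take the infimum over the two pairs $(u^G,\chi^G)$. By \eqref{eq:trivial}, the surplus of at most $N$ cells of type $B$ costs at most $C/N$, and the claim follows.
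\end{proof}

\subsection{Choice of the length scale}

\begin{prop}\label{prop:upper}
For all $F\in\K^{qc}$ and $0<\epsilon\le\frac1{16}$ we have
$E^{\aff}_\epsilon(F)\le C\exp\big(-\sqrt{\log2}\;|\log\epsilon|^{\frac12}\big)$.
\end{prop}

\begin{proof}
Let $m:=\big\lfloor\sqrt{\log_2(1/\epsilon)}\big\rfloor-1\ge1$ and $N:=2^m$, so that $\epsilon\le 2^{-(m+1)^2}\le N^{-m-2}$. Set $U_k:=\max_jE^{\aff}_{N^{-k}}(P_j)$. By \eqref{eq:cycle}, \eqref{eq:trivial} and Lemma \ref{lem:lam},
\[
U_1\le C\qquad\text{and}\qquad U_k\le\tfrac12U_{k-1}+C2^{-m}\quad\text{for }k\ge2.
\]
Hence $U_m\le C2^{-m}$. One more application of the lemma gives $E^{\aff}_{N^{-m-1}}(F)\le C2^{-m}$ for $F$ in any of the segments $[A_j,P_{j+1}]$. These cover the four segments in \eqref{eq:hull} and the four sides of the square. Any other $F\in\K^{qc}$ lies inside the square, between the points $\diag(\pm1,F_{22})$ on two of its sides, and we apply the lemma a last time. By monotonicity in $\epsilon$, in all cases
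\[
E^{\aff}_\epsilon(F)\le E^{\aff}_{N^{-m-2}}(F)\le C2^{-m}\le 4C\cdot2^{-\sqrt{\log_2(1/\epsilon)}}
=4C\exp\big(-\sqrt{\log2}\;|\log\epsilon|^{\frac12}\big).\qedhere
\]
\end{proof}

\section{A Rigidity Argument and Its Finite Difference Version}\label{sec:rigid}

\subsection{The stress-free case}
As motivation, we recall the well-known argument for exact solutions (see \cite[Section 2.5]{M99}). If $\nabla u=\chi$, then $\p_2u_1=0$ and therefore
\[
\p_2\chi_{11}=\p_2\p_1u_1=\p_1\p_2u_1=0.
\]
By \eqref{eq:gap}, the entry $\chi_{11}$ determines $\chi$, so $\chi$ does not depend on $x_2$. The same reasoning for $u_2$ shows that $\chi$ does not depend on $x_1$. We now repeat this computation with differences in place of derivatives.

\subsection{An inequality between two scales}
From here on we fix $F\in\R^{2\times2}$, $u\in\mathcal A^{\per}_F$ and a phase indicator $\chi$ with $E_{el}(u,\chi)<\infty$. All norms are taken on $\T^2$. For $h>0$ let
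\[
\omega(h):=\max_{i=1,2}\big|\{x\in\T^2:\ \chi(x+he_i)\ne\chi(x)\}\big|.
\]
We use the differences and averages
\[
D_i^hf(x):=f(x+he_i)-f(x),\qquad M_i^hf(x):=\frac1h\int_0^hf(x+\tau e_i)\,d\tau .
\]
On every $L^p(\T^2)$ these operators have norms at most $2$ and $1$, respectively. The fundamental theorem of calculus reads
\begin{equation}\label{eq:ftc}
D_i^hf=h\,M_i^h\p_if\quad\text{a.e., for }f\in W^{1,1}_{loc}(\R^2).
\end{equation}

\begin{lem}\label{lem:rect}
For all $0<t\le h$,
\[
\omega(h)\le12\sup_{0<\tau\le t}\omega(\tau)+\Big(\frac{4h}t\Big)^2E_{el}(u,\chi).
\]
\end{lem}

\begin{proof}
Let $\sigma:=\nabla u-\chi$, so that $\p_1u_1=\chi_{11}+\sigma_{11}$ and $\p_2u_1=\sigma_{12}$. By \eqref{eq:ftc}, the identity $D_2^hD_1^tu_1=D_1^tD_2^hu_1$ becomes
\[
t\,D_2^hM_1^t(\chi_{11}+\sigma_{11})=h\,D_1^tM_2^h\sigma_{12}.
\]
Equivalently, $D_2^h\chi_{11}=g+R$ with
\[
g:=D_2^h\big(\chi_{11}-M_1^t\chi_{11}\big),\qquad R:=\frac ht\,D_1^tM_2^h\sigma_{12}-D_2^hM_1^t\sigma_{11}.
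\]
Since $M_1^t\chi_{11}-\chi_{11}$ is the average of $D_1^\tau\chi_{11}$ over $\tau\in(0,t)$, and $\|D_1^\tau\chi_{11}\|_{L^1}\le6\,\omega(\tau)$ by \eqref{eq:gap}, we have
\[
\|g\|_{L^1}\le12\sup_{0<\tau\le t}\omega(\tau).
\]
Moreover, $\|R\|_{L^2}\le\big(\frac{2h}t+2\big)\|\sigma\|_{L^2}\le\frac{4h}t\|\sigma\|_{L^2}$.

At almost every point where $\chi(x+he_2)\ne\chi(x)$, the lower bound in \eqref{eq:gap} gives
\begin{equation}\label{eq:pointwise}
2\le|D_2^h\chi_{11}|\le|g|+|R|\le|g|+1+|R|^2,
\end{equation}
that is, $1\le|g|+|R|^2$. The set of these points therefore has measure at most $\|g\|_{L^1}+\|R\|_{L^2}^2$. This is the claimed bound for shifts in the direction $e_2$. For shifts in the direction $e_1$, exchange the indices $1$ and $2$.
\end{proof}

\section{An Absorption Argument and the Proof of the Lower Bound}\label{sec:lower}

We keep the notation of Section \ref{sec:rigid} and abbreviate $E:=E^{\per}_\epsilon(u,\chi)$.

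\subsection{A H\"older estimate for $\omega$}

\begin{prop}\label{prop:holder}
For all $\epsilon>0$ and $s\in(0,1]$,
\[
S:=\sup_{0<h\le1}\frac{\omega(h)}{h^s}\le208\cdot13^{2/s}\,\epsilon^{-s}E .
\]
\end{prop}

\begin{proof}
By \eqref{eq:ftc} and mollification, $\|D_i^h\chi_j\|_{L^1}\le h\|\nabla\chi_j\|_{TV(\T^2)}$. Summing over $j$, we obtain $\omega(h)\le hE/\epsilon$. In particular $S$ is finite, and
\[
\frac{\omega(h)}{h^s}\le\epsilon^{-s}E\qquad\text{for }0<h\le\epsilon.
\]
For $\epsilon<h\le1$ we apply Lemma \ref{lem:rect} with $t=13^{-1/s}h$. As $\omega(\tau)\le St^s=Sh^s/13$ for $\tau\le t$, it gives
\[
\frac{\omega(h)}{h^s}\le\frac{12}{13}\,S+16\cdot13^{2/s}\,\epsilon^{-s}E .
\]
The last inequality thus holds for all $h\in(0,1]$. Take the supremum over $h$ and subtract $\frac{12}{13}S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of the lower bound in the periodic setting]
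For $y\in Q$, a horizontal shift followed by a vertical one shows that
\[
\big|\{x\in\T^2:\ \chi(x+y)\ne\chi(x)\}\big|\le\omega(y_1)+\omega(y_2)\le2S .
\]
The map $\chi$ takes values in $\K$, which has diameter $\sqrt{40}<7$, and $\nabla u$ has mean $F$. Hence
\begin{equation}\label{eq:dist}
d:=\dist(F,\K)\le\int_Q|\chi-F|\,dx
\le\int_Q\int_Q|\chi(x)-\chi(x+y)|\,dx\,dy+\Big|\int_Q(\chi-\nabla u)\,dx\Big|
\le14S+E^{\frac12}.
\end{equation}
Let $\epsilon\le e^{-4}$ and choose $s:=2|\log\epsilon|^{-1/2}\le1$. Then
\[
13^{2/s}\epsilon^{-s}=\exp\big((\log13+2)|\log\epsilon|^{\frac12}\big)\le\exp\big(5|\log\epsilon|^{\frac12}\big),
\]
and Proposition \ref{prop:holder} turns \eqref{eq:dist} into $d\le C\exp(5|\log\epsilon|^{1/2})E+E^{1/2}$. One of the two terms on the right is at least $d/2$. Since $(u,\chi)$ was an arbitrary admissible pair of finite energy,
\begin{equation}\label{eq:lower}
E^{\per}_\epsilon(F)\ge\frac1C\min\{d,d^2\}\exp\big(-5|\log\epsilon|^{\frac12}\big).
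\end{equation}
Finally, $d>0$ because $F\notin\K$.
\end{proof}

\begin{proof}[Proof of the remaining bounds]
Given $u\in\mathcal A^{\aff}_F$, extending $u(x)-Fx$ periodically from $Q$ and adding $Fx$ again produces an element of $\mathcal A^{\per}_F$ with the same elastic energy. The periodic surface energy counts, in addition to the affine one, the jumps across the image of $\p Q$ in $\T^2$, which has length $2$. Therefore
\[
E^{\per}_\epsilon(F)\le E^{\aff}_\epsilon(F)+4\epsilon .
\]
As $\epsilon\to0$, the term $4\epsilon$ is negligible compared with $\exp(-5|\log\epsilon|^{1/2})$. So the lower bound \eqref{eq:lower} passes to the affine problem, and the affine upper bound of Proposition \ref{prop:upper} passes to the periodic problem.
\end{proof}

\begin{rmk}\label{rmk:p}
The same proof applies to the elastic energy $\int_Q|\nabla u-\chi|^p\,dx$ for any $p\in[1,\infty)$. Section \ref{sec:upper} is unchanged. Using $|R|\le1+|R|^p$ in \eqref{eq:pointwise}, we obtain Lemma \ref{lem:rect} with the factor $(4h/t)^p$, and then $S\le13\cdot4^p\cdot13^{p/s}\epsilon^{-s}E$. In \eqref{eq:dist}, $E^{1/2}$ becomes $E^{1/p}$. The choice $s=(p\log13)^{1/2}|\log\epsilon|^{-1/2}$ now gives, for small $\epsilon$, the lower bound
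\[
c(p,F)\exp\big(-2\sqrt{p\log13}\;|\log\epsilon|^{\frac12}\big),\qquad c(p,F)>0.
\]
The lower bound in \cite[Theorem 1.1]{Ma26} requires $p\ge2$, and its constant in the exponent grows linearly in $p$. The order $\sqrt p$ found here matches that of the upper bound in \cite[Theorem 1.2]{Ma26}.
\end{rmk}

\end{document}
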